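\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\acl}{\mathrm{acl}}

\title[Counting algebraic points in Hensel minimal fields]{Counting algebraic points in Hensel minimal fields, and the role of the residue characteristic}
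\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Pila--Wilkie theorem, in every dimension and for algebraic points of bounded degree, in all $0$-h-minimal fields of mixed characteristic. The only hypothesis used is that definable maps from the line to the residue rings can be prepared by finite sets. We also show that mixed characteristic is necessary: there are $\omega$-h-minimal structures on $\CC((t))$ in which a transcendental curve has $H^{2-\varepsilon}$ rational points of height at most $H$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about non-Archimedean analogues of the following result.

\begin{theorem}[Pila--Wilkie~\cite{PW}]
Suppose that $X\subset\RR^n$ is definable in an o-minimal structure, and let $\varepsilon>0$. Then only $O(H^\varepsilon)$ rational points of $X$ of height at most $H$ lie on no connected semi-algebraic curve inside $X$.
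\end{theorem}

Pila~\cite{Pila} extended this to algebraic points of bounded degree, and refined it to a covering by blocks. For $p$-adic analytic and subanalytic sets there are counting theorems by Cluckers--Comte--Loeser~\cite{CCL}, Cluckers--Forey--Loeser~\cite{CFL} and Binyamini--Kato~\cite{BK}.

The counterpart of o-minimality for valued fields is Hensel minimality~\cite{CHR,CHRV}. It comes in levels, of which $0$-h-minimality is the weakest and $\omega$-h-minimality the strongest. Most of the geometry, including the Jacobian property and Taylor approximation, was developed there under $1$-h-minimality. Points on $1$-h-minimal curves over $\QQ_p$ were counted in~\cite{CHRV}. Vermeulen~\cite{Ver} then proved the bound $O(H^\varepsilon)$ for rational points on transcendental curves in every $1$-h-minimal field of mixed characteristic, leaving open higher dimensions, algebraic points and blocks. For $1$-h-minimal structures on finite extensions of $\QQ_p$, a higher-dimensional result of Cluckers--Halupczok--Vermeulen is announced in~\cite{Ver}, see also~\cite[Goal Statement 5.2]{Clu}. In equicharacteristic zero, the theorem of~\cite{CNSV} concerns polynomials of bounded degree rather than rational numbers.

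We show that in mixed characteristic the full counting theorem needs no more than the weakest level of Hensel minimality. In equicharacteristic zero it fails for curves even at the strongest level.

\subsection*{Main results}
Let $K$ be a valued field with valuation ring $\cO$ and maximal ideal $\cM$, in a language expanding that of valued fields. The valuation $|\cdot|$ is written multiplicatively, and definable sets may involve parameters.

\begin{definition}\label{def:prep}
Let $K$ be of mixed characteristic. We say that $K$ \emph{admits preparation} if for every integer $N\geq1$ and every definable family of maps $f_t\colon K\to\cO/N\cO$ there is an integer $M\geq 1$ with the following property. For each $t$ there is a non-empty set $C\subset K$ with $\#C\leq M$ such that $f_t(x)=f_t(x')$ whenever $|x-x'|<|M||x-c|$ for all $c\in C$.
\end{definition}

Every $0$-h-minimal field of mixed characteristic admits preparation, see Lemma~\ref{lem:0h}. Unlike Hensel minimality, the definition does not restrict the parameters needed to define $C$.

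For $X\subset K^n$, let $X^\alg$ be the union of all subsets of $X$ which are open in the set of $K$-points of some algebraic curve and have no isolated points. Put $X^\tr=X\setminus X^\alg$. We write $X(k,H)$ for the set of points of $X$ whose coordinates are algebraic of degree at most $k$ over $\QQ$ and have absolute multiplicative Weil height at most $H$. Thus $X(\QQ,H)=X(1,H)$ is the set of rational points of height at most $H$.

\begin{theorem}\label{thm:main}
Let $K$ be a valued field of mixed characteristic which admits preparation, for instance a $0$-h-minimal one. Let $X\subset K^n$ be definable, let $k\geq1$ and let $\varepsilon>0$. Then there is a constant $c$ such that for all $H\geq1$
\[
\#X^\tr(k,H)\leq cH^\varepsilon .
\]
A single $c$ works for all members of a definable family.
\end{theorem}

We deduce this from a version with blocks, Theorem~\ref{thm:blocks}. As in~\cite{Ver}, a \emph{transcendental curve} is a one-dimensional definable set $C$ meeting each algebraic curve in a finite set. Then $C^\tr=C$, so the theorem of~\cite{Ver} is the case where $K$ is $1$-h-minimal, $X=C$ and $k=1$.

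The assumption on the residue characteristic cannot be removed, even from that special case.

\begin{theorem}\label{thm:zero}
For every $\varepsilon>0$ there are an $\omega$-h-minimal structure on $\CC((t))$ and a transcendental definable curve $C\subset\CC[[t]]^2$ such that for all large $H$
\[
\#C(\QQ,H)\geq H^{2-\varepsilon}.
\]
\end{theorem}

The exponent $2$ is optimal. Indeed, by uniform finiteness~\cite[Lem.\,2.5.2]{CHR} a transcendental plane curve has boundedly many points on each vertical line, so $\#C(\QQ,H)=O(H^2)$.

\subsection*{Proof strategy}
We take from~\cite{Ver} the idea that only balls containing points to be counted matter. Those points may be assumed to have coordinates in a subring $R\subset\cO$ with $R/pR$ finite. The obstacle identified in~\cite{Ver} is to count the twisted boxes of a cell decomposition which contain such points. We avoid cell decomposition altogether.
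\begin{enumerate}
\item We show that the points of $R^n$ within distance $|p^{2j}|$ of both a definable set and its complement lie in few thin polynomial images of $R^n$. This is Theorem~\ref{thm:cover}, proved by induction on $n$.
\item In the induction, Taylor approximation is replaced by finite differences. An $r$-th difference with step $ph$ is a sum of $p^r$ differences with step $h$. If these have the same leading digits, then their sum gains a factor $p^r$. Deriving smoothness from a hypothesis in one variable is in the spirit of Johnson~\cite{Joh}.
\item We construct hypersurfaces through the points by the pigeonhole principle, as Wilkie~\cite{Wil} and Habegger~\cite{Hab} do over $\RR$, and conclude by induction on dimension as in~\cite{PW}.
\item For Theorem~\ref{thm:zero} we attach a small solution curve of the differential equation of the $j$-function to each point of a random set of rational points. Randomness gives a predimension inequality, as in Shelah--Spencer~\cite{SS} and Hrushovski~\cite{Hru}. We relate it to derivations through an Ax--Schanuel theorem, following Kirby~\cite{Kir} and Aslanyan--Eterovi\'c--Kirby~\cite{AEK}, and deduce Hensel minimality by back-and-forth.
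\end{enumerate}

\section{Preliminaries}

Up to the end of Section~\ref{sec:aux}, the field $K$ has mixed characteristic $(0,p)$. The graph of a map $f\colon K^n\to\cO/\lambda\cO$ is the set of $(x,y)\in K^{n+1}$ with $y$ in the coset $f(x)$, and definability refers to graphs. A characteristic function $1_X$ is viewed as a map to $\cO/p\cO$.

\begin{lemma}\label{lem:0h}
If the theory of $K$ is $0$-h-minimal, in the sense of \cite[Def.\,2.2.1]{CHRV}, then $K$ admits preparation.
\end{lemma}

\begin{proof}
Let $\rv_N$ be the quotient map from $K$ to $\RV_N=K^\times/(1+N\cM)\cup\{0\}$. By~\cite[Cor.\,2.3.4]{CHRV}, for every definable $W\subset K\times\RV_N$ there are a finite set $C$ and an integer $M\geq1$ such that $W_x=W_{x'}$ whenever $|x-x'|<|M||x-c|$ for all $c\in C$. Take $W=\{(x,\rv_N(y))\mid y\in f_t(x)\}$, so that $W_x$ determines $f_t(x)$. This gives an $M$ as in Definition~\ref{def:prep} for each single $t$, in each elementary extension of $K$. The condition is first order in $t$ and passes to multiples of $M$, so by compactness one $M$ works for all $t$.
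\end{proof}

From now on $K$ admits preparation. Implied constants, and the word \emph{bounded}, may depend on the definable family under consideration and on other fixed data. They never depend on the member of the family, or on the variables $j,l,s,H$.

Call a map $f$ on $K$ \emph{$M$-prepared} if there is a set $C\subset K$ with $\#C\leq M$ such that, for all $l\in\ZZ$ and $y\notin C+p^{l-M}\cO$, the map $f$ is constant on $y+p^l\cO$. The maps in Definition~\ref{def:prep} are $M$-prepared, since $|p^M|\leq|M|$. If $f$ is $M$-prepared then so is $y\mapsto f(p^ay+b)$, for any $a\in\ZZ$ and $b\in K$.

A ring $R$ is \emph{admissible} if $R=E\cap\cO$ for a subfield $E\subset K$ algebraic over $\QQ$, and $R/pR$ is finite. It is then a discrete valuation ring, and $p^j\cO\cap R=p^jR$. One example is $\ZZ_{(p)}$. More generally, we may let $E$ be generated by all elements of $K$ of degree at most $k$ over $\QQ$. Indeed, $\QQ_p$ has finitely many extensions of degree at most $k$, so this $E$ embeds as a valued field in a finite extension of $\QQ_p$.

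For admissible $R$ write $q=p^e=\#(R/pR)$. Choose $\omega_1=1,\omega_2,\ldots,\omega_e\in R$ lifting an $\mathbb F_p$-basis of $R/pR$, and put $\Lambda=\sum_i\ZZ\omega_i$. Then $R=\Lambda+p^jR$ for all $j$.

\begin{definition}
A \emph{chart} is a polynomial map $\gamma\colon K^n\to K^n$ with components
\[
\gamma_i(u)=p^{a_i}u_i+P_i(u_1,\ldots,u_{i-1}),
\]
where the $a_i\geq0$ are integers and the $P_i$ have coefficients in $R$. Its \emph{depth} is $a_1+\cdots+a_n$. We call $\gamma(R^n)$ a \emph{box}, of the same depth and degree as $\gamma$.
\end{definition}

A composition of charts is a chart, and depths add.

\begin{lemma}\label{lem:chart}
Let $\gamma$ be a chart of depth $a$.
\begin{enumerate}
\item For $u\in R^n$ and $j\geq0$ we have $\gamma(u)+p^{j+a}\cO^n\subset\gamma(u+p^j\cO^n)$.
\item The box $\gamma(R^n)$ is a union of cosets of $p^aR^n$, and contains a proportion $q^{-a}$ of all cosets in $R^n$.
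\item If $0\leq a'\leq a$, then $\gamma(R^n)$ lies in a box of depth $a'$ and no larger degree.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in p^{j+a}\cO^n$, solve $\gamma(u')=\gamma(u)+w$ one coordinate at a time. By induction on $i$ one finds $u'_i-u_i\in p^{j+a_{i+1}+\cdots+a_n}\cO$. This proves (1), and the same computation over $R$ gives the first part of (2). Once the first $i-1$ coordinates of a point of the box are fixed, the $i$-th ranges over a coset of $p^{a_i}R$, which gives the proportion. For (3), take the last $i$ with $a_i>0$. The box is the product of a box in $R^i$ with $R^{n-i}$, so lowering $a_i$ by one enlarges it.
\end{proof}

\section{Parametrizations}

Let $R$ be admissible. For a map $f$ on $K^n$ define
\[
\partial_jf=\{x\in R^n\mid f\text{ is not constant on }x+p^j\cO^n\}.
\]
This is a union of cosets of $p^jR^n$, and it shrinks as $j$ grows.

\begin{theorem}\label{thm:cover}
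Let $f$ range over a definable family of maps $K^n\to\cO/N\cO$, and let $\varepsilon>0$. For all $j\geq1$, the set $\partial_{2j}f$ is covered by $O(q^{\varepsilon j})$ boxes of depth $j$ and bounded degree.
\end{theorem}

The proof is by induction on $n$, for all admissible rings at once. We first note a consequence.

\begin{lemma}\label{lem:ball}
Assume Theorem~\ref{thm:cover} in dimension $n$. For every definable family of maps $f\colon K^n\to\cO/N\cO$ there is an integer $b\geq 1$ such that each $f$ is constant on $u+p^b\cO^n$ for some $u\in\ZZ^n$.
\end{lemma}

\begin{proof}
Take $R=\ZZ_{(p)}$ and $\varepsilon=1/2$. By Lemma~\ref{lem:chart}(2), the set $\partial_{2j}f$ contains a proportion $O(p^{-j/2})$ of the cosets of $p^{2j}R^n$. For a fixed large $j$ it therefore misses a point of $\ZZ^n$.
\end{proof}

In the next two lemmas we have $n=m+1$ with $m\geq1$, and we assume Theorem~\ref{thm:cover} in dimension $m$.

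\begin{lemma}\label{lem:graph}
Fix an integer $r\geq2$ and $\varepsilon>0$. Consider maps $g\colon K^m\to\cO/p^{rs}\cO$, with $s\geq1$, whose graphs belong to a fixed definable family. Then $\graph(g)\cap\Lambda^n$ is covered by $O(q^{4ms})$ boxes of depth $rs$ together with $O(q^{\varepsilon s})$ boxes of depth $s$, all of bounded degree.
\end{lemma}

\begin{proof}
The statement is trivial for bounded $s$, so we may take $s$ large. Let $v$ range over the $em$ products of an $\omega_i$ with a standard basis vector of $K^m$. These generate $\Lambda^m$. Write $\tau_hg(x)=g(x+h)$ and $\Delta_h=\tau_h-1$.

\emph{Step 1: the differences vanish.}
For $0\leq i\leq s$ put $g_{v,i}=\Delta^r_{p^{2s+i}v}\,g$. For $i<s$ define $f_{v,i}\colon K^m\to\cO/p^r\cO$ by
\[
f_{v,i}(x)=p^{-ri}g_{v,i}(x)\bmod p^r
\]
if $g_{v,i}(x)$ is divisible by $p^{ri}$, and by $f_{v,i}(x)=0$ otherwise. This makes sense because $ri+r\leq rs$. All these maps lie in one definable family, with $p^{2s+i}v$ and $p^{ri}$ as extra parameters. By Theorem~\ref{thm:cover} in dimension $m$, the union of the $ems$ sets $\partial_{2s}f_{v,i}$ is covered by $O(sq^{\varepsilon s/2})$ boxes of depth $s$. Their products with $R$ are our boxes of depth $s$.

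Let $x_0\in\Lambda^m$ lie outside this union, so that all $f_{v,i}$ are constant on $B=x_0+p^{2s}\cO^m$. We claim that $g_{v,i}\equiv0\bmod p^{ri}$ on $B$, for $0\leq i\leq s$. This is clear for $i=0$. Assume it for some $i<s$, and put $h=p^{2s+i}v$. Then
\[
g_{v,i+1}=(1+\tau_h+\cdots+\tau_h^{p-1})^r\,g_{v,i}.
\]
So for $x\in B$, the value $g_{v,i+1}(x)$ is a sum of $p^r$ values of $g_{v,i}$ on $B$. These are divisible by $p^{ri}$ and congruent to each other modulo $p^{ri+r}$. Their sum is therefore divisible by $p^{ri+r}$, proving the claim. For $i=s$ we obtain $\Delta^r_{p^{3s}v}\,g=0$ on $B$.

\emph{Step 2: a polynomial in $m$ variables.}
Put $g_0(u)=g(x_0+p^{3s}u)$. By Step 1 and Newton's interpolation formula there are $c_\alpha\in\cO$ such that
\[
g_0\Big(\sum_v\nu_vv\Big)\equiv Q(\nu):=\sum_{\alpha\in\{0,\ldots,r-1\}^{em}}c_\alpha\prod_v\binom{\nu_v}{\alpha_v}\pmod{p^{rs}}
\]
for all $\nu\in\ZZ^{em}$. Let $P\in K[u_1,\ldots,u_m]$ be obtained from $Q$ by setting to zero the variables belonging to $\omega_2,\ldots,\omega_e$. The set
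\[
A=\{u\in K^m\mid (u,P(u))\in\graph(g_0)\}
\]
contains $\ZZ^m$, and it lies in a fixed definable family since $\deg P$ is bounded. By Lemma~\ref{lem:ball} it contains $u'+p^b\cO^m$, for some $u'\in\ZZ^m$ and a bounded $b$.

Hence the polynomial $Q(\nu)-P(\sum_v\nu_vv)$ takes values in $p^{rs}\cO$ on a coset of $p^b\ZZ^{em}$ in $\ZZ^{em}$. Its degree is bounded, so by interpolation its coefficients lie in $p^{rs-c}\cO$ for a bounded integer $c$. Enlarging $c$, we also have $p^cP\in\cO[u]$. Take $s\geq c$. Since $P(0)\in\cO$, the polynomial $P(p^su)$ has coefficients in $\cO$, and
\begin{equation}\label{eq:approx}
g(x_0+p^{4s}u)\equiv P(p^su)\pmod{p^{(r-1)s}}\qquad\text{for }u\in\Lambda^m.
\end{equation}

\emph{Step 3: coefficients in $R$.}
The ring $R/p^{(r-1)s}R$ is a proper quotient of a discrete valuation ring, hence self-injective. So its inclusion in $\cO/p^{(r-1)s}\cO$ has an $R$-linear retraction. Apply the retraction to the coefficients of $P(p^su)$, and lift the result to $\tilde P\in R[u]$ of no larger degree. If $(x_0+p^{4s}u,y)\in\graph(g)$ with $u\in\Lambda^m$ and $y\in R$, then \eqref{eq:approx} gives $y\equiv\tilde P(u)\bmod p^{(r-1)s}$. These points thus lie in the box of the chart
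\[
(u,w)\mapsto\big(x_0+p^{4s}u,\ \tilde P(u)+p^{(r-1)s}w\big),
\]
whose depth is at least $rs$. We need at most one such chart for each of the $q^{4ms}$ cosets of $p^{4s}\Lambda^m$ in $\Lambda^m$. Now use Lemma~\ref{lem:chart}(3).
\end{proof}

Fix $0<\varepsilon\leq1$, and give a chart of depth $a$ the \emph{weight} $q^{-\varepsilon a}$. In the next lemma it is essential that $L$ does not depend on the family.

\begin{lemma}\label{lem:step}
For every $M\geq1$ there is an integer $L=L(n,M,\varepsilon)$ with the following property. Consider maps $f\colon K^n\to\cO/N\cO$ from a definable family, such that $f(x,\cdot)$ is $M$-prepared for all $x\in K^m$. For all $l\geq1$, the set $\partial_{2Ll}f$ is covered by the boxes of finitely many charts of bounded degree, of depth between $l$ and $Ll$, and of total weight $O(1)$.
\end{lemma}

\begin{proof}
Put $r=\lceil4n/\varepsilon\rceil$, $L=r^{2M+2}$ and $j=Ll$, and let $l_i=r^{2i}l$ for $0\leq i\leq M$. We may assume that $l\geq M$. Boxes of depth at most $j$ are unions of cosets of $p^{2j}R^n$, so it is enough to cover $\Lambda^n\cap\partial_{2j}f$. Define
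\[
Z=\{(x,y)\in K^m\times\cO\mid f(x,\cdot)\text{ is not constant on }y+p^{2l_M}\cO\}.
\]
Each fibre $Z_x$ meets at most $M$ cosets of $p^{l_M}\cO$.

Let $y_0$ range over representatives of $R/p^{2l_M}R$. By Theorem~\ref{thm:cover} in dimension $m$, the union $T$ of all the sets $\partial_{2j}f(\cdot,y_0)$ and $\partial_{2j}1_Z(\cdot,y_0)$ is covered by $O(q^{2l_M+\varepsilon j/2})$ boxes of depth $j$. Since $2l_M\leq\varepsilon j/2$, this covers $T\times R$ with total weight $O(1)$.

Let $(x,y)\in\partial_{2j}f$ with $x\notin T$, and let $y_0$ represent $y$. The map $f$ is not constant on $(x+p^{2j}\cO^m)\times(y_0+p^{2l_M}\cO)$, but $f(\cdot,y_0)$ is constant on the first factor. Hence $(x',y_0)\in Z$ for some $x'\in x+p^{2j}\cO^m$. As $x\notin T$ we get $(x,y_0)\in Z$, and so $(x,y)\in Z$.

The ball $y+p^{l_M}\cO$ and the $M$ shells $(y+p^{l_{i-1}}\cO)\setminus(y+p^{l_i}\cO)$ are pairwise disjoint unions of cosets of $p^{l_M}\cO$. The ball meets $Z_x$, so one of the shells does not. That is, for some $1\leq i\leq M$ we have
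\[
Z_x\cap B\subset y+p^{l_i}\cO,\qquad\text{where }B=y+p^{l_{i-1}}\cO.
\]
Define $g_{i,B}\colon K^m\to\cO/p^{l_i}\cO$ as follows. If $Z_{x'}\cap B$ meets exactly one coset of $p^{l_i}\cO$, then $g_{i,B}(x')$ is that coset, and otherwise it is $0$. The graphs of these maps lie in one definable family, and $(x,y)\in\graph(g_{i,B})$.

For fixed $i$ put $s=l_i/r$. There are $q^{l_{i-1}}=q^{s/r}$ possible balls $B$. By Lemma~\ref{lem:graph}, applied with $\varepsilon/2$, we cover all the sets $\graph(g_{i,B})\cap\Lambda^n$ by boxes of depths $s$ and $rs$, of total weight
\[
O\big(q^{s/r}(q^{4ms-\varepsilon rs}+q^{-\varepsilon s/2})\big)=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume that $j$ is large and $\varepsilon\leq1$. Choose $M$ such that $f(x,\cdot)$ is $M$-prepared for all $f$ in the family and all $x\in K^{n-1}$. If $n=1$ and $j\geq M$, then $\partial_{2j}f$ lies in $M$ cosets of $p^jR$, and we are done.

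Let $n\geq2$, take $L$ from Lemma~\ref{lem:step}, and put $l=\lfloor j/(2L)\rfloor\geq j/(4L)$. We refine in rounds a list of charts whose boxes cover $\partial_{2j}f$, starting from the identity. Let $\gamma$ be a chart in the list of depth less than $j$. By Lemma~\ref{lem:chart}(1),
\[
R^n\cap\gamma^{-1}(\partial_{2j}f)\subset\partial_j(f\circ\gamma)\subset\partial_{2Ll}(f\circ\gamma).
\]
Because $\gamma$ is triangular, $f\circ\gamma$ is $M$-prepared in the last variable, with the same $M$. If the degree of $\gamma$ is bounded, then $f\circ\gamma$ lies in a fixed definable family. So Lemma~\ref{lem:step} provides charts $\gamma'$ covering $\partial_{2Ll}(f\circ\gamma)$. In one round we replace every such $\gamma$ by the charts $\gamma\circ\gamma'$.

A replacement raises the depth by at least $l$ and at most $j/2$. After $4L$ rounds all depths therefore lie between $j$ and $2j$. Each round keeps the degrees bounded and multiplies the total weight by $O(1)$. The final list thus has total weight $O(1)$, so it has $O(q^{2\varepsilon j})$ members. Since $\varepsilon$ was arbitrary, Lemma~\ref{lem:chart}(3) finishes the proof.
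\end{proof}

\section{Auxiliary polynomials}\label{sec:aux}

Fix $k\geq1$ and an admissible ring $R$ containing all elements of $\cO$ of degree at most $k$ over $\QQ$. Write $\hgt$ for the absolute multiplicative Weil height, and for a tuple take the maximum over its coordinates.

\begin{lemma}\label{lem:hyper}
Let $\varepsilon>0$, and let $X\subset K^n$ range over the members with empty interior of a definable family. Then $X(k,H)$ lies in $O(H^\varepsilon)$ hypersurfaces defined over $\QQ$ and of bounded degree.
\end{lemma}

\begin{proof}
Split $X$ according to which coordinates lie outside $\cO$, and invert those coordinates. This preserves heights, and hypersurfaces of bounded degree correspond to hypersurfaces of bounded degree. So we may assume that $X\subset\cO^n$. As $X$ has empty interior, $X(k,H)\subset\partial_{2j}1_X$ for every $j$.

Fix an integer $A\geq en/\varepsilon$. For an integer $d\geq 1$ put $b=k^nd(n+2+An)$, and fix $d$ so large that $d^{n+1}>eb^n$. Let $l$ be the least positive integer with $p^{Al}\geq H$.

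By Theorem~\ref{thm:cover}, the set $X(k,H)$ is covered by $O(p^l)$ boxes of depth $nbl$. Each of the corresponding charts $\gamma$ has $a_i\geq bl$ for some $i$. Its box lies in $\phi(R^{n-1})+p^{bl}R^n$, where
\[
\phi=(\gamma_1,\ldots,\gamma_{i-1},P_i,u_{i+1},\ldots,u_n)
\]
is a polynomial map over $R$ in the variables other than $u_i$. Splitting $R^{n-1}$ into cosets modulo $p^l$, we cover $X(k,H)$ by $O(q^{nl})=O(H^\varepsilon)$ sets
\[
Y=\phi(u'+p^lR^{n-1})+p^{bl}R^n .
\]
It remains to find one hypersurface containing $Y(k,H)$.

Consider the $p^{ld^{n+1}}$ polynomials $P$ in $n$ variables, of degree less than $d$ in each, with coefficients in $\{0,\ldots,p^{dl}-1\}$. Modulo $p^{bl}$, the polynomial $P(\phi(u'+p^lu))\in R[u]$ has degree less than $b$. So there are at most $(q^{bl})^{b^{n-1}}=p^{leb^n}$ possibilities for it, and two choices of $P$ give the same one. Their difference $Q$ is non-zero and maps $Y$ into $p^{bl}R$.

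For $x\in Y(k,H)$, the number $Q(x)$ has degree at most $k^n$, and
\[
\hgt Q(x)\leq d^np^{dl}H^{nd}\leq p^{dl(n+1+An)}.
\]
If $Q(x)\neq0$, Liouville's inequality gives $p^{bl}\leq(\hgt Q(x))^{k^n}$, against the choice of $b$. So $Q$ vanishes on $Y(k,H)$.
\end{proof}

By a \emph{variety} we mean a reduced irreducible closed subscheme of an affine space over $\QQ$.

\begin{definition}
Let $X\subset K^n$ and let $V\subset\Aff^n$ be a variety of dimension $m$. The \emph{block} $X^V$ is the set of $x\in V(K)$ with the following property: some coordinate projection $\pi\colon V\to\Aff^m$ is \'etale at $x$, and maps an open neighbourhood $U$ of $x$ in $V(K)$, with $U\subset X$, homeomorphically onto an open subset of $K^m$.
\end{definition}

If $m=0$ then $X^V=X\cap V(K)$, which has at most $\deg V$ points. If $m>0$ then $X^V\subset X^\alg$. To see this, shrink $U$ into the \'etale locus and intersect it with the preimage of a line through $\pi(x)$.

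We have not assumed that $K$ is henselian, so we prove the next lemma directly.

\begin{lemma}\label{lem:rest}
Let $X\subset K^n$ be definable, let $V\subset\Aff^n$ be a variety of dimension $m\geq1$, and let $\pi\colon V\to\Aff^m$ be a dominant coordinate projection. Put $X'=(X\cap V(K))\setminus X^V$. Then $\pi(X')$ has empty interior.
\end{lemma}

\begin{proof}
Suppose not. Balls are Zariski dense, so there is an interior point $u_0$ of $\pi(X')$ such that $\pi$ is finite \'etale over a Zariski neighbourhood of $u_0$. Extend the valuation to an algebraic closure $K^a$. By continuity of roots, there are a ball $B\subset (K^a)^m$ around $u_0$ in that neighbourhood and balls $B_1,\ldots,B_d\subset(K^a)^n$ covering $\pi^{-1}(B)\subset V(K^a)$, such that each $\pi^{-1}(B)\cap B_i$ maps homeomorphically onto $B$. We may take all radii in $|K^\times|$, and $B\cap K^m\subset\pi(X')$.

Each $B_i\cap K^n$ is empty or a ball. So $B\cap K^m$ is covered by the definable sets $\pi(X'\cap B_i)$. After rescaling, apply Lemma~\ref{lem:ball} to the map which sends $u\in B\cap K^m$ to the least $i$ with $u\in\pi(X'\cap B_i)$, viewed in $\cO/p^d\cO$. We find an $i$ and a ball $B'\subset B\cap K^m$ inside $\pi(X'\cap B_i)$. By injectivity, the open subset $U=V(K)\cap B_i\cap\pi^{-1}(B')$ of $V(K)$ lies in $X'$, and it maps homeomorphically onto $B'$. But then $U\subset X^V$, a contradiction.
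\end{proof}

\begin{theorem}\label{thm:blocks}
Let $X\subset K^n$ range over a definable family, and let $\varepsilon>0$. Then $X(k,H)$ is covered by $O(H^\varepsilon)$ blocks $X^V$, where the varieties $V$ have bounded degree.
\end{theorem}

\begin{proof}
We prove the same statement for $X(k,H)\cap V(K)$, uniformly for varieties $V$ of dimension $m$ and bounded degree, by induction on $m$. The theorem is the case $V=\Aff^n$, and the case $m=0$ is clear.

Let $m\geq1$, and take $\pi$ and $X'$ as in Lemma~\ref{lem:rest}. The ideal of $V$ is generated in bounded degree, so the sets $\pi(X')$ lie in a fixed definable family. By Lemmas~\ref{lem:rest} and~\ref{lem:hyper}, the set $X'(k,H)$ lies in the preimages under $\pi$ of $O(H^{\varepsilon/2})$ hypersurfaces of bounded degree. Each preimage is a proper closed subset of $V$. By B\'ezout's theorem it has boundedly many irreducible components, all of bounded degree. Apply the induction hypothesis with $\varepsilon/2$ to these components, and add the block $X^V$.
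\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Among the blocks given by Theorem~\ref{thm:blocks}, only those with $\dim V=0$ can meet $X^\tr$. Each of these has boundedly many points.
\end{proof}

\section{Equicharacteristic zero}

We now prove Theorem~\ref{thm:zero}. For $\lambda\leq1$ in the value group put $I_\lambda=\{x\mid|x|<\lambda\}$, and let $\rv_\lambda$ be the quotient map to $\RV_\lambda=K^\times/(1+I_\lambda)\cup\{0\}$. We drop the index if $\lambda=1$, and denote residues and residue fields by a bar. A theory of valued fields of equicharacteristic zero is \emph{$\omega$-h-minimal} if the following holds in each model $K$. For all $\lambda$, all $A\subset K$ and every $(A\cup\RV_\lambda)$-definable $X\subset K$, there is a finite $A$-definable set $C$ such that membership of $x$ in $X$ depends only on $(\rv_\lambda(x-c))_{c\in C}$.

Let $\cL_0$ be the valued field language together with a symbol for each function $\CC[[t]]^n\to\CC[[t]]$, $n\geq0$, given by a series in $\CC[\xi_1,\ldots,\xi_n][[t]]$. The $\cL_0$-theory of $\CC((t))$ is $\omega$-h-minimal~\cite[Thm.\,6.2.1]{CHR}. With division added, it eliminates valued field quantifiers relative to $\RV$, where $\RV$ carries its multiplication and partial addition~\cite[Thm.\,6.3.7]{CL}.

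The modular function $j$ satisfies $y'''=\Psi(y,y',y'')$, where
\[
\Psi=\frac{3(y'')^2}{2y'}-\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}(y')^3 .
\]
Let $\Omega\subset\Aff^4$ be given by $y(y-1728)y'\neq0$, in coordinates $z=(x,y,y',y'')$, and let $\theta=(1,y',y'',\Psi)$ be the associated vector field on $\Omega$. Call $y_1,y_2$ \emph{unrelated} if $\Phi_N(y_1,y_2)\neq0$ for all modular polynomials $\Phi_N$, $N\geq1$. In particular, unrelated elements are distinct.

\begin{theorem}[{Pila--Tsimerman~\cite[Thm.\,1.3]{PT}}]\label{thm:AS}
Let $E$ be a field of characteristic zero with commuting derivations $D_1,\ldots,D_l$ and constant field $E_0$. Let $z_1,\ldots,z_m\in\Omega(E)$ have non-zero coordinates and $\Psi(z_i)\neq0$, and suppose that $D_az_i=(D_ax_i)\theta(z_i)$ for all $a,i$. If the $y_i$ are non-constant and pairwise unrelated, then the transcendence degree satisfies
\[
\td(z_1,\ldots,z_m/E_0)\geq3m+\operatorname{rank}(D_ax_i)_{a,i}.
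\]
\end{theorem}

Fix $3<\alpha<4$ with $8-2\alpha>2-\varepsilon$. We first choose the rational points.

\begin{lemma}\label{lem:random}
There is a set $S\subset\Omega(\QQ)$ such that:
\begin{enumerate}
\item distinct points of $S$ have unrelated $y$-coordinates,
\item $\#S(\QQ,H)\gg H^{8-2\alpha}$ for large $H$, and
\item in any elementary extension $(\kappa,S^*)$ of the field $\CC$ with the predicate $S$, every finite $Z\subset S^*\setminus S$ has $\td(Z/\CC)\geq\alpha\#Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\{y\in\QQ\mid2y\in1+4\ZZ_{(2)}\}$. It has $\gg H^2$ elements of height at most $H$, for large $H$. Each $y\in Y$ is the $j$-invariant of a Tate curve over $\QQ_2$. Its parameter $\rho$ lies in $2+8\ZZ_2$, since $\rho y=1+744\rho+\cdots\equiv1\bmod4$. If two such curves are isogenous, then $\rho_1^a=\rho_2^b$ for some positive integers $a,b$, by Tate's isogeny theorem~\cite{Tate}. Then $a=b$, so $\rho_1/\rho_2$ is a root of unity in $1+4\ZZ_2$ and hence equals $1$. Thus distinct elements of $Y$ are unrelated.

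We choose $S$ at random, treating the elements $y\in Y$ independently. If $\hgt y=h$, then with probability $h^{6-2\alpha}$ we add one point $(x,y,y',y'')$ to $S$, where $x,y',y''$ are uniform and independent among the non-zero rationals of height at most $h$. Then (1) holds. Chebyshev's inequality and the Borel--Cantelli lemma, along powers of $2$, show that (2) holds almost surely. Moreover, $m$ given distinct points $z_i$ all lie in $S$ with probability $O_m(\prod_i(\hgt z_i)^{-2\alpha})$.

Let $V\subset(\Aff^4)^m$ be a variety, and let $d_i$ be the dimension of its projection to the first $i$ factors, with $d_0=0$. Call $V$ \emph{deficient} if $d_m<\alpha m$ and $d_i\geq\alpha i$ for all $i<m$. In $\QQ(V)$, each of the $4m$ coordinates is either transcendental over the preceding ones, or satisfies a polynomial equation over the ring they generate. Let $V^\circ\subset V$ be the dense open set where the leading coefficients of these equations do not vanish. Then $V^\circ$ has $O(\prod_iH_i^{2(d_i-d_{i-1})})$ rational points with $\hgt z_i\leq H_i$ for all $i$.

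Consider tuples in $V^\circ$ of distinct points of $S$, with $\hgt z_1\leq\cdots\leq\hgt z_m$. Splitting heights dyadically, their expected number is at most a constant times
\[
\sum_{0\leq n_1\leq\cdots\leq n_m}4^{\sum_in_i(d_i-d_{i-1}-\alpha)}=\prod_{i=0}^{m-1}\sum_{n\geq0}4^{n(d_m-d_i-\alpha(m-i))}.
\]
This is finite if $V$ is deficient. There are countably many varieties, so almost surely there are only finitely many such tuples for every deficient $V$. Fix an $S$ with this property and (2).

We check (3). A polynomial over $\CC$ is a combination of polynomials over $\QQ$ with $\QQ$-linearly independent coefficients. It vanishes at a tuple from $S$ only if all of those do, and the same then holds for $S^*$. Hence $\td(Z/\CC)=\td(Z/\QQ)$. Suppose that $Z$ is a minimal counterexample, of size $m$. For each ordering of $Z$, its locus $V$ over $\QQ$ is deficient. Let $U$ be the constructible set of $m$-tuples of distinct points of which every reordering lies in the corresponding $V^\circ$. Sorting by height shows that $U\cap S^m$ is finite, so it gains no points in an elementary extension. But $Z$ gives a point of $U\cap(S^*)^m$, so $Z\subset S$, a contradiction.
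\end{proof}

Viewing $\theta$ as a derivation, define its flow
\[
\varphi(z,h)=\sum_{i\geq0}(\theta^i\mathrm{id})(z)\frac{h^i}{i!},\qquad z\in\Omega(\cO),\ h\in\cM,
\]
in $\CC((t))$. This is an $\cL_0$-term in $z$, $1/(y(y-1728)y')$ and $h/t$. It is an action of $(\cM,+)$, and $\varphi(z,h)\equiv z\bmod h$. Put
\[
W=\{\varphi(z,h)\mid z\in S,\ h\in\cM\},\qquad\cL=\cL_0\cup\{W\}.
\]
We will show that the $\cL$-theory of $\CC((t))$ is $\omega$-h-minimal.

From now on $K$ is a sufficiently saturated and strongly homogeneous $\cL$-elementary extension of $\CC((t))$, with residue field $\kappa$. Let $S^*\subset\kappa^4$ be the set of residues of $W$. The part of $W$ above any point of $S^*$ is a single orbit of $\varphi$. Write $\acl_0$ and $\acl$ for algebraic closure in the field sort, with respect to $\cL_0$ and $\cL$. A set $F=\acl_0(F)$ is a relatively algebraically closed subfield containing $\CC((t))$. So it is henselian, and $\bar F$ is algebraically closed.

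For a field $\CC\subset k\subset\kappa$ and a finite set $Z\subset S^*\setminus S$ put
\[
\delta(Z/k)=\td(Z/k)-3\#Z.
\]
This is submodular in $Z$. Call $Z$ \emph{tight} over $k$ if $\delta(Z/k)\leq\delta(Z'/k)$ for all $Z'\subset Z$.

\begin{lemma}\label{lem:tight}
Let $Z=\{z_1,\ldots,z_m\}$ be tight over $k$.
\begin{enumerate}
\item The points of $Z$ are algebraic over $k$ in the $\cL$-structure $K^{\mathrm{eq}}$.
\item There are polynomials $P_1,\ldots,P_m$ over $k$ which vanish at $(z_1,\ldots,z_m)$ and for which $(\theta_iP_a)_{i,a}$ is invertible at that point. Here $\theta_i$ is $\theta$ acting on the $i$-th factor.
\item Any lifts of the $P_a$ to polynomials over $\cO$ have a unique common zero $w\in W^m$ above $(z_1,\ldots,z_m)$. Lifts which are congruent modulo $I_\lambda$ give zeros which are congruent modulo $I_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $Z$ is tight over a finitely generated extension $k_0\subset k$ of $\CC$. By submodularity, adjoining a tight set to any finite set does not increase $\delta(\cdot/k_0)$. So a union of two tight sets over $k_0$ is tight. Every tight set $Z'$ over $k_0$ has $\delta(Z'/k_0)\leq0$, and so $(\alpha-3)\#Z'\leq\td(k_0/\CC)$ by Lemma~\ref{lem:random}(3). Hence there is a largest tight set over $k_0$. It is finite and invariant under all automorphisms fixing $k_0$, which proves (1).

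(2) Let $\cD$ be the $k(Z)$-vector space of $k$-derivations $D$ of $k(Z)$ with $Dz_i=(Dx_i)\theta(z_i)$ for all $i$. The map $D\mapsto(Dx_i)_i$ identifies $\cD$ with the common kernel of the linear forms $c\mapsto\sum_ic_i(\theta_iP)(z_1,\ldots,z_m)$, where $P$ runs over the polynomials over $k$ vanishing at $(z_1,\ldots,z_m)$. So we must show that $l=\dim\cD$ is zero.

Suppose that $l>0$. After reordering $Z$, there is a basis $D_1,\ldots,D_l$ of $\cD$ for which $(D_ax_i)_{a,i\leq l}$ is the identity matrix. By the chain rule $\cD$ is closed under brackets. The bracket $[D_a,D_b]$ kills $x_1,\ldots,x_l$, so it is zero. Let $Z_0$ be the set of points of $Z$ killed by all of $\cD$. The other points have non-constant $y$-coordinate, since $y'\neq0$. By Lemma~\ref{lem:random} these coordinates are pairwise unrelated, and each $z_i$ is generic in $\Aff^4$ over $\CC$. So Theorem~\ref{thm:AS} applies to $Z\setminus Z_0$. The constant field contains $k(Z_0)$, and we obtain $\delta(Z/k)\geq\delta(Z_0/k)+l$. This contradicts tightness.

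(3) Let $\tilde P$ be the tuple of lifts, and choose $w_i\in W$ above $z_i$. The map
\[
\cM^m\to\cM^m\colon h\mapsto\tilde P(\varphi(w_1,h_1),\ldots,\varphi(w_m,h_m))
\]
is an isometric bijection. Indeed, over $\CC((t))$ this follows from the conditions in (2) by Hensel's lemma for power series, and the implication is first order for polynomials of given degree. This gives the unique zero. For the last assertion, take $(w_i)_i$ to be the zero for the first lifts. For the second lifts the map sends $0$ into $I_\lambda^m$, so its zero lies in $I_\lambda^m$.
\end{proof}

\begin{lemma}\label{lem:residue}
Let $F=\acl_0(F)$, let $x\in K$ and put $F_1=\acl_0(F,x)$.
\begin{enumerate}
\item If $x\in\cO$ and $\bar x\notin\bar F$, then $\bar F_1=\bar F(\bar x)^\alg$.
\item If no element $(x-c)/a$ with $c\in F$ and $a\in F^\times$ satisfies the hypothesis of (1), then $\bar F_1=\bar F$.
\end{enumerate}
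\end{lemma}

\begin{proof}
We may assume that $x\notin F$. Let $G\subset\RV^\times$ be the group generated by $\rv(F^\times)$ and all $\rv(x-c)$ with $c\in F$. Let $k_0\subset\bar F_1$ be the algebraic closure of the field generated by $G\cap\kappa^\times$. We claim that $\bar F_1=k_0$.

An element of $\bar F_1$ lies in a finite member $Y_x\subset\kappa$ of an $\cL_0(F)$-definable family. Applying Hensel minimality to the set $\{x'\mid Y_{x'}=Y_x\}$, which is definable over $F\cup\RV$, shows that $Y_x$ is $\cL_0(F\cup G)$-definable. By quantifier elimination it is $G$-definable in the structure $\RV$. Since $k_0^\times$ is divisible, the identity of $G\cap\kappa^\times$ extends to a homomorphism $G\to k_0^\times$. Since $\kappa^\times$ is divisible, this extends to a retraction $\RV^\times\to\kappa^\times$. Through the resulting splitting of $\RV^\times$, each field automorphism of $\kappa$ over $k_0$ extends to an automorphism of $\RV$ fixing $G$. The finite set $Y_x$ is invariant under these, so it lies in $k_0$. This proves the claim.

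In case (1) we have $G\subset\rv(F^\times)\bar F(\bar x)^\times$, and the result follows. In case (2) we have $\rv(x-c)\in\rv(F)$ whenever $|x-c|\in|F|$. So either $G=\rv(F^\times)$, or there is a $c\in F$ with $|x-c|\notin|F|$. Then $G$ is generated by $\rv(F^\times)$ and this one element $\rv(x-c)$. No power $|x-c|^n$ with $n\geq1$ equals $|a|$ with $a\in F$. Otherwise, as units of $\cO$ are $n$-th powers, $a$ would have an $n$-th root in $K$ and hence in $F$. Thus $G\cap\kappa^\times=\bar F^\times$ in case (2).
\end{proof}

Call a small field $F=\acl_0(F)$ \emph{good} if
\begin{enumerate}
\item[(a)] $\delta(Z/\bar F)>0$ for every non-empty finite $Z\subset S^*\setminus\bar F^4$, and
\item[(b)] every point of $S^*\cap\bar F^4$ has a lift in $W\cap F^4$.
\end{enumerate}

\begin{lemma}\label{lem:good}
For every small $A\subset K$, the field $F=\acl(A)$ is good.
\end{lemma}

\begin{proof}
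Let $Z$ be tight over $\bar F$, and lift the polynomials of Lemma~\ref{lem:tight} to polynomials over $\cO\cap F$. The resulting lift $w$ of $Z$ is definable over $F\cup Z$, and $Z$ is algebraic over $F$. So $w$ has coordinates in $F$, and $Z\subset\bar F^4$. A minimal set violating (a) would be tight, so (a) holds. Each point of $(S^*\setminus S)\cap\bar F^4$ forms a tight set, and points of $S$ lift to themselves, so (b) holds.
\end{proof}

Fix $\lambda$. Let $\cI$ be the set of bijections $\sigma\colon F\to F'$ between good fields which are $\cL_0$-elementary over $\RV_\lambda$ and map $W\cap F^4$ onto $W\cap(F')^4$. Such a map satisfies $\rv_\lambda(\sigma c)=\rv_\lambda(c)$, so it induces the identity on residues. Orbits of $\varphi$ are $\cL_0$-definable from any of their points. The condition on $W$ therefore holds as soon as each point of $S^*\cap\bar F^4$ has one lift $w\in W\cap F^4$ with $\sigma w\in W$.

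Let $\sigma$ be any map on a small field $F=\acl_0(F)$ which is $\cL_0$-elementary over $\RV_\lambda$. Say that $x$ \emph{matches} $x'$ if
\[
\rv_\lambda(x-c)=\rv_\lambda(x'-\sigma c)\qquad\text{for all }c\in F.
\]
By saturation, every $x$ matches some $x'$. By $\omega$-h-minimality for $\cL_0$, the elements $\rv_\lambda(x-c)$ determine the $\cL_0$-type of $x$ over $F\cup\RV_\lambda$. So if $x$ matches $x'$, then $\sigma$ extends to a map on $\acl_0(F,x)$ which is $\cL_0$-elementary over $\RV_\lambda$ and sends $x$ to $x'$.

\begin{lemma}\label{lem:extend}
If $\sigma\in\cI$ and $x$ matches $x'$, then $\sigma$ has an extension in $\cI$ sending $x$ to $x'$.
\end{lemma}

\begin{proof}
Let $F$ be the domain of $\sigma$ and put $k=\bar F$. In case (2) of Lemma~\ref{lem:residue} the residue field does not grow, so the extension to $\acl_0(F,x)$ lies in $\cI$. Otherwise we replace $x$ and $x'$ by $(x-c)/a$ and $(x'-\sigma c)/\sigma a$. Then $x\in\cO$, $\bar x\notin k$ and $x\equiv x'\bmod I_\lambda$. Put $k_1=k(\bar x)$.

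\emph{Step 1: the new residue field.}
By (a), all finite $Z\subset S^*\setminus k^4$ have $\delta(Z/k_1)\geq0$. Those with $\delta(Z/k_1)=0$ are thus tight over $k_1$, and closed under finite unions by submodularity. Let $\Sigma$ be their union, which is small by Lemma~\ref{lem:tight}(1), and put $k_2=k_1(\Sigma)^\alg$. Let $Z'\subset S^*\setminus(k^4\cup\Sigma)$ be finite and non-empty. For a large enough finite $Z\subset\Sigma$ with $\delta(Z/k_1)=0$ we have
\[
\delta(Z'/k_2)=\delta(Z\cup Z'/k_1)>0.
\]
Hence $S^*\cap k_2^4=(S^*\cap k^4)\cup\Sigma$, and (a) holds for any field with residue field $k_2$.

\emph{Step 2: two sections.}
By a section we mean a ring homomorphism from a subfield of $\kappa$ to $\cO$ which lifts the identity. As $F$ is henselian of equicharacteristic zero, there is a section $\iota\colon k\to F$. Put $\iota'=\sigma\iota$, and extend both to $k_1$ by $\iota\bar x=x$ and $\iota'\bar x=x'$. They are congruent modulo $I_\lambda$.

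Let $Z\subset\Sigma$ have size $m$ and $\delta(Z/k_1)=0$, and take $P_1,\ldots,P_m$ over $k_1$ from Lemma~\ref{lem:tight}. The local ring of $\Aff^{4m}_{k_1}$ at the prime ideal of $Z$ is regular of dimension $m$. The $P_a$ have independent differentials at $Z$, so they generate its maximal ideal. Let $w\in W^m$ be the zero of the $\iota P_a$ above $Z$. Evaluation $P\mapsto(\iota P)(w)$ extends to this local ring and kills its maximal ideal. It therefore defines a section on $k_1(Z)$. By Lemma~\ref{lem:tight}(3) this is the only section extending $\iota$ and sending $Z$ into $W$. So these sections glue to a section $\iota$ on $k_1(\Sigma)$ with $\iota(\Sigma)\subset W$. The same holds for $\iota'$, and by Lemma~\ref{lem:tight}(3) the two remain congruent modulo $I_\lambda$.

\emph{Step 3: extending $\sigma$.}
Well-order a transcendence basis $(\beta_i)_i$ of $k_1(\Sigma)$ over $k$. We extend $\sigma$ successively by $\iota\beta_i\mapsto\iota'\beta_i$, taking $\acl_0$ each time. By Lemma~\ref{lem:residue}(1), the domain before step $i$ has residue field $k(\beta_{i'}\mid i'<i)^\alg$. So for $c$ in this domain
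\[
|(\iota\beta_i-c)-(\iota'\beta_i-\sigma c)|<\lambda\max(1,|c|)=\lambda|\iota\beta_i-c|.
\]
Thus $\iota\beta_i$ matches $\iota'\beta_i$, and the step can be carried out.

The final domain has residue field $k_2$, and it contains $\iota(k_1(\Sigma))$ because it is relatively algebraically closed. The sections $\sigma\iota$ and $\iota'$ agree on $k((\beta_i)_i)$. Since simple roots lift uniquely, they agree on $k_1(\Sigma)$. So $\sigma x=x'$, and each $z\in\Sigma$ has the lift $\iota z\in W$ with $\sigma\iota z\in W$. By Step 1, the extended map lies in $\cI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The set $\cI$ is closed under inverses, so by Lemma~\ref{lem:extend} it is a back-and-forth system. Its members preserve atomic $\cL$-formulas and each fibre of $\rv_\lambda$. They are therefore $\cL$-elementary over $\RV_\lambda$. By Lemma~\ref{lem:good}, the identity of $\acl(A)$ lies in $\cI$ for every small $A$. So if $\rv_\lambda(x-c)=\rv_\lambda(x'-c)$ for all $c\in\acl(A)$, then $x$ and $x'$ have the same $\cL$-type over $A\cup\RV_\lambda$. By compactness, finitely many $c$ suffice for any one formula, and these lie in a finite $A$-definable set. This proves $\omega$-h-minimality.

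We return to $\CC((t))$, and let $C$ be the projection of $W$ to the $(x,y)$-plane. By Lemma~\ref{lem:random}(1) and (2) we have $\#C(\QQ,H)\geq H^{2-\varepsilon}$ for large $H$. The set $C$ is the union of countably many pieces
\[
\{(x+h,y_z(h))\mid h\in\cM\},\qquad z=(x,y,y',y'')\in S.
\]
Here $y_z\in\QQ[[h]]$ solves $y'''=\Psi$ with initial values $(y,y',y'')$. It is the Taylor series of $j$ composed with a M\"obius transformation, so it is transcendental over $\CC(h)$. The set $C$ is infinite and has countable vertical fibres, so it has dimension one.

Suppose that a non-zero polynomial $P$ has infinitely many zeros on $C$. Scale $P$ to have coefficients in $\cO$ and $\bar P\neq0$. An infinite definable subset of $\CC((t))$ contains a ball, so there are uncountably many zeros, and infinitely many lie on one piece. By Strassmann's theorem, the series $P(x+h,y_z(h))\in\cO[[h]]$ is zero. Reducing modulo $t$ contradicts the transcendence of $y_z$. Hence $C$ is a transcendental curve.
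\end{proof}

We finish with a question on the hypothesis of Theorem~\ref{thm:main}. If $\cO/p\cO$ is finite, it is enough to impose Definition~\ref{def:prep} on characteristic functions. Like o-minimality, it is then a condition on subsets of the line. For infinite $\cO/p\cO$, Step 1 of Lemma~\ref{lem:graph} uses maps which may take infinitely many values. We do not know whether preparation of subsets of the line suffices in that case.

\end{document}
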